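\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\title{A short proof of the cone theorem with affine lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14E30; Secondary 14C20, 32Q45}
\keywords{cone theorem, Mori hyperbolicity, quasi-log schemes,
Seshadri constants}

\DeclareMathOperator{\NE}{\overline{NE}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Nqlc}{Nqlc}
\DeclareMathOperator{\Nlc}{Nlc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bA}{\mathbb A}
\newcommand{\bR}{\mathbb R}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
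\newtheorem{step}{Step}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of Fujino's cone theorem for quasi-log schemes,
which finds an affine line of bounded degree in an open stratum for
each contractible negative extremal ray. The proof uses neither the
minimal model program nor variations of Hodge structure. When the
stratum has a boundary, the affine line is a curve computing the
Seshadri constant of a non-klt valuation, and we find it by counting
sections. The same argument gives the sharp length bound of Fujino
and Hashizume.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

The purpose of this note is to give a short proof of the main theorem
of Fujino's paper \cite{F25}. The ground field is $\mathbb C$.

Mori \cite{Mo} showed that the $K_X$-negative extremal rays of a smooth
projective variety $X$ are spanned by rational curves of bounded
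degree. For pairs, one looks instead for affine lines that avoid the
boundary. This leads to the following notion of Lu--Zhang \cite{LZ}
and Svaldi \cite{Sv}.

\begin{defn}[Mori hyperbolicity]\label{def-hyp}
A \emph{normal pair} $(X,\Delta)$ is a normal variety with an effective
$\bR$-divisor for which $K_X+\Delta$ is $\bR$-Cartier. Its \emph{lc
strata} are $X$ and the lc centers. Deleting from an lc stratum the
non-lc locus $\Nlc(X,\Delta)$ and all smaller lc strata leaves an
\emph{open lc stratum}. The pair is \emph{Mori hyperbolic} if every
morphism from $\bA^1$ to an open lc stratum is constant.
\end{defn}

\begin{thm}[{\cite[Theorem 1.4]{F25}}]\label{thm-nef}
For a Mori hyperbolic projective normal pair $(X,\Delta)$, the divisor
$K_X+\Delta$ is nef as soon as its restriction to $\Nlc(X,\Delta)$ is
nef.
\end{thm}

This is a consequence of the next statement, the main theorem of
\cite{F25}. The terminology is recalled in Section \ref{sec3}. For a
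locally closed subset $U\subset X$, an \emph{$\bA^1$-curve of $U$} is
the closure in $X$ of the image of a non-constant morphism
$\bA^1\to U$.

\begin{thm}[{Cone theorem, \cite[Theorem 1.6]{F25}}]\label{thm-cone}
Consider a quasi-log scheme $[X,\omega]$ with a projective morphism
$\pi\colon X\to S$. Let $\{R_j\}$ be the set of $\omega$-negative
extremal rays of $\NE(X/S)$ which are rational and relatively ample at
infinity.
\begin{itemize}
\item[(i)] Every $R_j$ contains the class of a curve contracted by
$\pi$, and
\[
\NE(X/S)=\NE(X/S)_{\omega\geq0}+\NE(X/S)_{-\infty}+\sum_j R_j.
\]
\item[(ii)] For every $\pi$-ample $\bR$-line bundle $H$,
\[
\NE(X/S)=\NE(X/S)_{(\omega+H)\geq0}+\NE(X/S)_{-\infty}
+\sum_{\text{finite}}R_j.
\]
\item[(iii)] Every $R_j$ is spanned by an $\bA^1$-curve $C_j$ of some
open qlc stratum $U_j$, with
\[
0<-\omega\cdot C_j\leq 2\dim U_j.
\]
\end{itemize}
\end{thm}

The case $\omega=K_X+\Delta$ is the cone theorem for normal pairs
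\cite[Theorem 1.5]{F25}. Parts (i) and (ii) are older, see \cite{Am}
and \cite[Theorem 6.7.4]{F17}. They are quoted in \cite{F25}, and we
quote them too. What has to be proved is (iii).

Earlier forms of (iii) are due to Lu--Zhang \cite{LZ} for certain dlt
pairs and to Svaldi \cite{Sv} for lc pairs. Fujino's proof of the
general case has three stages. He lifts the quasi-log structure to the
normalization of a stratum. He then approximates it by normal pairs,
using basic slc-trivial fibrations and hence variations of mixed Hodge
structure. Finally he follows Svaldi in analyzing extremal
contractions of a dlt blow-up, which needs the minimal model program.
The later refinements \cite{FH} and \cite[Section 2]{FJLR} keep this
framework. The recent logarithmic bend-and-break theorem of Chen and
Tseng \cite{CT} is another source of affine lines, on simple normal
crossing pairs, but its degree bound depends on a projective embedding
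and is not the one in (iii).

Our proof has none of these three stages. Besides resolution of
singularities, it uses the basic properties of quasi-log schemes from
\cite{Am} and \cite[Chapter 6]{F17}, chiefly adjunction and vanishing,
and the Miyaoka--Mori theorem. All of these are used in \cite{F25} as
well. We prove the following more precise statement.

\begin{thm}\label{thm-fiber}
Consider a quasi-log scheme $[X,\omega]$ and a projective morphism
$\varphi\colon X\to Z$ for which $-\omega$ is $\varphi$-ample. Let $F$
be a closed fiber of $\varphi$. Let $W$ be a qlc stratum, $U$ its open
qlc stratum, and $\Sigma=W\setminus U$. Suppose that
$\dim(W\cap F)>0$ and that $\Sigma\cap F$ is finite.
\begin{itemize}
\item[(i)] There is an $\bA^1$-curve $C$ of $U\cap F$ with
$-\omega\cdot C\leq2\dim W$.
\item[(ii)] If some curve in $W\cap F$ meets $\Sigma$, then $C$ can be
chosen to meet $\Sigma$ and to satisfy $-\omega\cdot C\leq1$.
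\end{itemize}
\end{thm}

Part (ii) is the theorem of Fujino and Hashizume
\cite[Theorems 1.8 and 1.9]{FH}, stated for one stratum. It was
conjectured in \cite[Conjecture 1.15]{F25}, and the proof in \cite{FH}
uses the minimal model theory of lc pairs. Here it needs one extra
paragraph.

A threshold argument reduces Theorem \ref{thm-fiber} to the case
$W\subset F$, which splits into the following two results. In both,
$W$ is a positive-dimensional projective qlc stratum of a quasi-log
scheme $[X,\omega]$ with $-\omega|_W$ ample, and $U$ and $\Sigma$ are
as above.

\begin{thm}\label{thm-empty}
If $\Sigma=\emptyset$, then $W$ contains a rational curve $C$ with
$-\omega\cdot C\leq2\dim W$.
\end{thm}

\begin{thm}\label{thm-point}
If $\Sigma$ is finite and nonempty, then it is a single point $x$, and
$W$ contains a rational curve $C$ with exactly one branch at $x$ and
$-\omega\cdot C\leq1$.
\end{thm}

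The main novelty is the proof of Theorem \ref{thm-point}, so we
describe its idea. Take a non-klt valuation $v$ centered at $x$, and a
very ample $A$ such that $-\omega-\delta A$ is ample for some
$\delta>0$. Scale $v$ so that its Seshadri constant with respect to
$A$ is $1$. Because $v$ is non-klt, the vanishing theorem applies with
no loss from a discrepancy: sections of $A^k$ realize every $v$-jet of
order less than $k+\delta$. A dimension count then shows that some
curve computes the Seshadri constant. On that curve, the surplus
$\delta$ is compatible with Riemann--Roch only if the curve is
rational and has one branch at $x$. We never extract $v$ on a
birational model, and this is why no minimal model program is needed.

Several ideas are borrowed. The proof of Theorem \ref{thm-empty}
follows Kawamata \cite{Ka}, who estimates the canonical degree of a
complete intersection curve by a vanishing theorem. We apply the
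vanishing theorem on the curve itself, so that his passage to analytic
spaces is not needed. The relation between Seshadri constants and jets
is due to Demailly \cite{De}, and producing sections from isolated
singular points is the usual method of Kawamata, Shokurov, and Nadel.
For a related use of Seshadri constants at smooth points of Fano
varieties, see \cite{LZh}. Lemma \ref{lem-add} is a variant of
standard constructions, such as \cite[Lemmas 4.20 and 4.23]{F25}, and
the threshold argument is close to \cite[Lemma 14.5]{F25}. We prove
both in full. No result of \cite{F25} or \cite{FH} is used.

Sections \ref{sec2} and \ref{sec3} state the results that we quote and
show how to add a divisor to a stratum. Theorems \ref{thm-empty} and
\ref{thm-point} are proved in Sections \ref{sec4} and \ref{sec5}. The
other theorems are deduced in Section \ref{sec6}.

\section{Preliminaries}\label{sec2}

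Schemes are separated and of finite type over $\mathbb C$. Varieties
and curves are integral, and rational curves may be singular. An
effective $\bR$-Cartier divisor is a nonnegative real combination of
effective Cartier divisors. A pair whose boundary may have negative
coefficients is \emph{sub lc} if all its discrepancies are at least
$-1$.

\begin{thm}[{\cite[Theorem 5]{MM}, \cite[II.5.8]{Ko96}}]\label{thm-MM}
Let $V$ be a projective variety, $L$ a nef $\bR$-Cartier divisor on
$V$, and $C_0$ a smooth projective curve in the smooth locus of $V$
with $K_V\cdot C_0<0$. Then $V$ contains a rational curve $C$ with
\[
L\cdot C\leq 2\dim V\,\frac{L\cdot C_0}{-K_V\cdot C_0}.
\]
\end{thm}

The next observation lets us ignore arbitrarily small errors in degree
bounds.

\begin{lem}\label{lem-min}
Let $L$ be an ample $\bR$-line bundle on a projective scheme. Then
every nonempty set of curves has a member of least $L$-degree.
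\end{lem}

\begin{proof}
Write $L=\sum a_iL_i$ with $a_i>0$ and ample line bundles $L_i$. The
numbers $L_i\cdot C$ are positive integers, so $L\cdot C$ takes only
finitely many values below any bound.
\end{proof}

\section{On quasi-log schemes}\label{sec3}

\subsection{Definitions and quoted results}

A \emph{globally embedded simple normal crossing pair} $(Y,B)$
consists of a reduced divisor $Y$ on a smooth variety $M$ and the
restriction $B=B_M|_Y$ of an $\bR$-divisor $B_M$ on $M$, where $B_M$
shares no component with $Y$ and $Y+B_M$ has simple normal crossing
support. Its \emph{strata} are the lc centers of $(M,Y+B_M)$ lying in
$Y$. We abbreviate
\[
\langle B\rangle=\lceil-(B^{<1})\rceil-\lfloor B^{>1}\rfloor.
\]
Thus a coefficient $b\neq1$ becomes $-\lfloor b\rfloor$, and the
coefficient $1$ becomes $0$. This function of $b$ is non-increasing,
and it is negative exactly for $b>1$.

\begin{defn}[{\cite[Definition 6.2.2]{F17}}]\label{def-qlog}
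A \emph{quasi-log scheme} $[X,\omega]$ consists of a scheme $X$, an
$\bR$-line bundle $\omega$, a closed subscheme
$X_{-\infty}=\Nqlc(X,\omega)\subsetneq X$, and a proper morphism
$f\colon(Y,B)\to X$ from a globally embedded simple normal crossing
pair. One requires that $K_Y+B\sim_{\bR}f^*\omega$, and that pulling
back functions gives an isomorphism
\[
\cI_{X_{-\infty}}\simeq f_*\cO_Y(\langle B\rangle).
\]
The \emph{qlc strata} are those images of strata of $(Y,B)$ which do
not lie in $X_{-\infty}$. Deleting $X_{-\infty}$ and all smaller qlc
strata from a qlc stratum leaves its \emph{open qlc stratum}.
\end{defn}

As a set, $X_{-\infty}=f(\Supp B^{>1})$, and $X$ is the union of
$X_{-\infty}$ and the qlc strata. A normal pair $(X,\Delta)$ gives a
quasi-log scheme $[X,K_X+\Delta]$ with $X_{-\infty}=\Nlc(X,\Delta)$
whose qlc strata are the lc strata \cite[6.4.1]{F17}.

\begin{thm}[{\cite[Proposition 6.3.1, Theorem 6.3.5,
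Lemma 6.3.9]{F17}}]\label{thm-basic}
Let $[X,\omega]$ be a quasi-log scheme. Let $X'$ be the union of
$X_{-\infty}$ and any set of qlc strata, with its natural scheme
structure.
\begin{itemize}
\item[(i)] Without changing $X_{-\infty}$ or the qlc strata, one can
choose $f\colon(Y,B)\to X$ so that the union of the strata mapped into
$X'$ is a union of components of $Y$.
\item[(ii)] \emph{(Adjunction)} If $X'\neq X_{-\infty}$, then
$[X',\omega|_{X'}]$ is a quasi-log scheme with
$X'_{-\infty}=X_{-\infty}$. Its qlc strata are those of $[X,\omega]$
that lie in $X'$.
\item[(iii)] \emph{(Vanishing)} If $\pi\colon X\to S$ is projective,
$L$ is a Cartier divisor, and $L-\omega$ is $\pi$-ample, then
$R^i\pi_*(\cI_{X'}\otimes\cO_X(L))=0$ for all $i>0$.
\item[(iv)] If $X_{-\infty}=\emptyset$, then $X$ is reduced. If
moreover $X$ is the only qlc stratum, then $X$ is normal.
\end{itemize}
\end{thm}

\begin{cor}[Connectedness]\label{cor-conn}
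In Theorem \ref{thm-basic}, suppose that $\pi\colon X\to S$ is
projective, $\pi_*\cO_X=\cO_S$, and $-\omega$ is $\pi$-ample. Then the
intersection of $X'$ with any fiber of $\pi$ is connected or empty.
\end{cor}

\begin{proof}
By vanishing with $L=0$, the map $\cO_S\to\pi_*\cO_{X'}$ is
surjective.
\end{proof}

For a projective morphism $\pi\colon X\to S$, the cone
$\NE(X/S)_{-\infty}$ is the image of $\NE(X_{-\infty}/S)$. An extremal
ray $R$ is \emph{rational and relatively ample at infinity} if
$R=\NE(X/S)\cap\mathcal L^\perp$ for a $\pi$-nef $\mathbb Q$-line
bundle $\mathcal L$ whose restriction to $X_{-\infty}$ is ample over
$S$.

\begin{thm}[{\cite[Theorems 6.7.3 and 6.7.4]{F17}}]\label{thm-contr}
Parts {\rm(i)} and {\rm(ii)} of Theorem \ref{thm-cone} hold. For each
$R_j$ there is a projective morphism $\varphi\colon X\to Z$ over $S$
that contracts exactly the curves in fibers of $\pi$ whose class lies
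in $R_j$.
\end{thm}

\subsection{A lemma on adding divisors}

The following lemma lets us treat a qlc stratum, normal or not, as if
it had a log resolution $(T,\Theta)$. It is the only place where we
work with reducible pairs $(Y,B)$.

\begin{lem}\label{lem-add}
Let $W$ be a positive-dimensional qlc stratum of $[X,\omega]$, let $U$
be its open qlc stratum, and put $\Sigma=W\setminus U$. There are a
smooth equidimensional scheme $T$, an $\bR$-divisor $\Theta$ on $T$
with simple normal crossing support, and a proper morphism
$g\colon T\to W$ mapping every component onto $W$, with the following
properties.
\begin{itemize}
\item[(a)] Over $U$, the pair $(T,\Theta)$ is sub lc and all its lc
centers dominate $U$.
\item[(b)] $\Sigma$ is a union of sets $g(E)$ with $E$ a component of
$\Theta^{\geq1}$.
\item[(c)] Let $D$ be an effective $\bR$-Cartier divisor on $W$ with
$\Sigma\subset\Supp D$. Then $[W,\omega|_W+D]$ is a quasi-log scheme.
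Its non-qlc locus contains $\Sigma$ and is the image of the locus
where $(T,\Theta+g^*D)$ is not sub lc. Its qlc strata are $W$ and
those images of lc centers of this pair which do not lie in the
non-qlc locus.
\item[(d)] Let $\cI_D$ be the ideal of the non-qlc locus in {\rm(c)}.
If a prime divisor $E\subset T$ has coefficient $b>1$ in
$\Theta+g^*D$, then $\ord_E(g^*\cI_D)>b-1$.
\end{itemize}
\end{lem}

\begin{proof}
\setcounter{step}{0}
\begin{step}
We construct $(T,\Theta)$. By adjunction we may assume that
$X=W\cup X_{-\infty}$. Apply Theorem \ref{thm-basic} (i) to
$X'=\Sigma\cup X_{-\infty}$. We get $f_0\colon(Y_0,B_0)\to X$ with
$Y_0=Y+Y''$, where $Y''$ is the union of the strata mapped into $X'$.
Every stratum not contained in $Y''$ has image $W$. This applies to
the components of $Y$ and to those of its singular locus. In
particular, $f_0$ restricts to a morphism $f\colon Y\to W$. Put
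\[
G=Y''|_Y,\qquad B=B_0|_Y+G.
\]
Then $K_Y+B\sim_{\bR}f^*\omega$ and
$\langle B\rangle=\langle B_0\rangle|_Y$. Both $G$ and $B^{>1}$ are
mapped into $\Sigma$.

A section of $\cO_Y(\langle B\rangle-G)$ extends, by zero on $Y''$, to
a section of $\cO_{Y_0}(\langle B_0\rangle)$. So, by Definition
\ref{def-qlog}, a local section of $f_*\cO_Y(\langle B\rangle-G)$
comes from a function on $X$ vanishing on
$X_{-\infty}\cup f_0(Y'')=X'$. Restricting this function to $W$, we
obtain
\begin{equation}\label{eq-ideal}
f_*\cO_Y(\langle B\rangle-G)\subset\cI_\Sigma\subset\cO_W,
\end{equation}
where $\Sigma$ has the reduced structure.

Let $T$ be the normalization of $Y$, and let $K_T+\Theta$ be the
pull-back of $K_Y+B$. Over $U$ we have $(Y,B)=(Y_0,B_0)$ and
$B^{>1}=0$, which gives (a). By \eqref{eq-ideal}, the function $1$ is
not a section of $f_*\cO_Y(\langle B\rangle-G)$ near any point
$z\in\Sigma$. Hence a component of $G$ or of $B^{>1}$ meets
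$f^{-1}(z)$, which gives (b).
\end{step}
\begin{step}
We prove (c) and (d). Write $D=\sum d_iD_i$ with $d_i>0$ and $D_i$
effective and Cartier. View each $f^*D_i$ as a closed subscheme of the
ambient space $M$ of $(Y,B)$. By principalization
\cite[Theorem 3.35]{Ko07}, there is a projective birational morphism
$\mu\colon M'\to M$ from a smooth variety, isomorphic outside
$f^{-1}(\Supp D)$, which turns these subschemes into divisors $F_i$
that have simple normal crossings together with the inverse image of
$Y\cup\Supp B_M$. Let $Y'$ be the strict transform of $Y$, let
$f'\colon Y'\to W$ be the induced map, and put
\[
K_{M'}+Y'+B_{M'}=\mu^*(K_M+Y+B_M)+\sum d_iF_i,\qquad B'=B_{M'}|_{Y'}.
\]
Then $(Y',B')$ is a globally embedded simple normal crossing pair with
$K_{Y'}+B'\sim_{\bR}f'^*(\omega|_W+D)$.

No component of the singular locus of $Y$ lies in $f^{-1}(\Supp D)$.
Hence $Y'\to Y$ is an isomorphism outside a subset of codimension at
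least two in $Y$. Where it is an isomorphism, we have
\[
\langle B'\rangle=\langle B+f^*D\rangle\leq\langle B\rangle-G,
\]
because each component of $G$ has coefficient $1$ in $B$ and occurs in
$f^*D$. Since $Y$ satisfies Serre's condition $S_2$, it follows that
\[
\cI_D:=f'_*\cO_{Y'}(\langle B'\rangle)\subset
f_*\cO_Y(\langle B\rangle-G)\subset\cI_\Sigma.
\]
Thus $\cI_D$ is an ideal sheaf, trivial outside $\Supp D$, and $f'$
makes $[W,\omega|_W+D]$ a quasi-log scheme. The normalization of
$(Y',B')$ is a crepant log resolution of $(T,\Theta+g^*D)$, which
gives the rest of (c). In (d), the strict transform of $E$ has
coefficient $b$ in $B'$, so
$\ord_E(g^*\cI_D)\geq\lfloor b\rfloor>b-1$.\qedhere
\end{step}
\end{proof}

\begin{rem}\label{rem-small}
Let $D$ be as in (c). By (a), the divisor $g^*D$ contains no lc center
of $(T,\Theta)$ over $U$. So for $0<\eta\ll1$ the pair
$(T,\Theta+\eta g^*D)$ is sub lc over $U$, and
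$\Nqlc(W,\omega|_W+\eta D)=\Sigma$ as sets.
\end{rem}

\section{Proof of Theorem \ref{thm-empty}}\label{sec4}

To apply Theorem \ref{thm-MM}, we only have to compare $K_W$ with
$\omega$ on one curve. This takes the place of subadjunction.

\begin{proof}[Proof of Theorem \ref{thm-empty}]
Put $n=\dim W$. By Lemma \ref{lem-add} with $D=0$ and Theorem
\ref{thm-basic} (iv), the variety $W$ is normal. Let
$H_1,\dots,H_{n-1}$ be general very ample divisors and put
$D=\sum H_i$. Their intersection $C_0$ is a smooth curve in the smooth
locus of $W$. (If $n=1$, then $D=0$ and $C_0=W$.)

By Bertini's theorem, $\Theta+g^*D$ has simple normal crossing support
and coefficients at most $1$, and the components of $g^{-1}(C_0)$ are
lc strata of $(T,\Theta+g^*D)$. So $[W,\omega|_W+D]$ has empty non-qlc
locus and has $C_0$ as a qlc stratum. By adjunction,
$[C_0,(\omega+D)|_{C_0}]$ is a quasi-log scheme with empty non-qlc
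locus. Since $H^1(C_0,K_{C_0})\neq0$, the vanishing theorem shows that
$K_{C_0}-(\omega+D)|_{C_0}$ is not ample. As
$K_{C_0}=(K_W+D)|_{C_0}$, this says that
\[
K_W\cdot C_0\leq\omega\cdot C_0<0.
\]
Now apply Theorem \ref{thm-MM} with $L=-\omega|_W$.
\end{proof}

\section{Proof of Theorem \ref{thm-point}}\label{sec5}

Throughout this section $W$ is as in Theorem \ref{thm-point}, and we
write $\omega$ for $\omega|_W$. Choose an effective Cartier divisor
$D_0$ containing $\Sigma$. For small $\eta>0$, the class
$-(\omega+\eta D_0)$ is ample. By Remark \ref{rem-small} and Corollary
\ref{cor-conn}, the set $\Sigma$ is connected. Hence $\Sigma=\{x\}$.

Fix $\theta>1$. Choose a very ample line bundle $A$ and a number
$\delta>0$ such that
\begin{equation}\label{eq-A}
-\omega-\delta A\quad\text{and}\quad\omega+\theta\delta A
\quad\text{are ample}.
\end{equation}
For $\delta A$ we may take any rational class close to
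$-\omega/\theta'$, where $1<\theta'<\theta$. Put
$\Gamma_k=H^0(W,A^k)$. We trivialize $A$ near $x$, so that sections
have germs in $\cO_x=\cO_{W,x}$.

By Lemma \ref{lem-add} (b), there is a component $E$ of
$\Theta^{\geq1}$ with $g(E)=\{x\}$. Define
\[
v(h)=\lambda\ord_E(g^*h),\qquad
\fa_t=\{h\in\cO_x\mid v(h)\geq t\},
\]
where the constant $\lambda>0$ will be chosen later. For $t>0$ the
ideal $\fa_t$ is $\fm_x$-primary, and we also regard it as an ideal
sheaf on $W$. From here on, the quasi-log structure enters only
through the next lemma.

\begin{lem}\label{lem-jet}
There are real numbers $a_y$, one for each closed point $y\in U$, with
the following property. Let $\Lambda\subset\Gamma_m$ be a subspace
with finite base locus on which $v\geq t>0$. Let $c>0$, and let
$k\geq0$ be an integer with $cm\leq k+\delta$.
\begin{itemize}
\item[(i)] The map $\Gamma_k\to\cO_x/\fa_{ct}$ is surjective.
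\item[(ii)] If the germs at $y$ of all members of $\Lambda$ lie in
$\fm_y^l$, and $cl>a_y$, then some $s\in\Gamma_k$ satisfies $v(s)>ct$
and $s(y)\neq0$.
\end{itemize}
\end{lem}

\begin{proof}
Pick a closed point $\tilde y\in T$ over $y$, and put
$a_y=\dim T-\mult_{\tilde y}\Theta$.

Take an integer $q>c$ and put $D=\frac cq(D_1+\dots+D_q)$, where the
$D_i$ are the divisors of general members of $\Lambda$. They pass
through $x$, so Lemma \ref{lem-add} (c) applies. By Bertini's theorem,
$(T,\Theta+g^*D)$ is sub lc over the complement of the base locus.
Hence $\cO_W/\cI_D$ has finite support. The class
\[
kA-(\omega+D)\sim_{\bR}(k+\delta-cm)A+(-\omega-\delta A)
\]
is ample. By the vanishing theorem,
$\Gamma_k\to H^0(A^k\otimes\cO_W/\cI_D)$ is surjective.

The coefficient of $E$ in $\Theta+g^*D$ is at least $1+ct/\lambda$. By
Lemma \ref{lem-add} (d), we have $v>ct$ on the stalk of $\cI_D$ at
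$x$. This proves (i). In (ii) we have
$\mult_{\tilde y}(\Theta+g^*D)>\dim T$, so the pair is not sub lc at
$\tilde y$, and $y$ lies in the support of $\cO_W/\cI_D$. We obtain
$s$ by lifting a section of $A^k\otimes\cO_W/\cI_D$ whose germ is zero
at $x$ and a generator at $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-point}]
There are four steps.
\setcounter{step}{0}
\begin{step}[The Seshadri constant]\label{step-sesh}
For a closed point $z\in U$, put
\[
\varepsilon(z)=\sup\{v(s)/k\mid k\geq1,\ s\in\Gamma_k,\ s(z)\neq0\},
\qquad \varepsilon=\inf_{z}\varepsilon(z).
\]
Hyperplane sections through $x$ show that $\varepsilon\geq\lambda>0$.

Let $0<\tau<\varepsilon$. The sections $s$ with $v(s)>\tau\deg s$ have
no common zero in $U$, and finitely many of them already have none.
Suitable powers of these span a subspace $\Lambda$ of some $\Gamma_m$
which has base locus $\{x\}$ and on which $v\geq\tau m$. By Lemma
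\ref{lem-jet} (i) with $c=(k+\delta)/m$, the map
$\Gamma_k\to\cO_x/\fa_{\tau(k+\delta)}$ is surjective for all
$k\geq0$. For $k=0$ this says that $\fa_{\tau\delta}=\fm_x$, which
bounds $\tau$. Thus $\varepsilon$ is finite, and we choose $\lambda$
so that $\varepsilon=1$. We have shown that
\begin{equation}\label{eq-jets}
\Gamma_k\to\cO_x/\fa_t\ \text{ is surjective whenever }
0<t<k+\delta.
\end{equation}

For $\tau>1$, the sets $\{z\in U\mid\varepsilon(z)\leq\tau\}$ are
nonempty, nested, and Zariski closed in $U$. Since $U$ is Noetherian,
they have a common point $y$. Then $\varepsilon(y)=1$, so for all
$k\geq1$,
\begin{equation}\label{eq-y}
\text{every } s\in\Gamma_k\text{ with }v(s)>k\text{ vanishes at }y.
\end{equation}
\end{step}

\begin{step}[Counting sections]\label{step-count}
For integers $k,e\geq1$, put
\[
\Lambda_{k,e}=\{s\in\Gamma_{k+e}\mid v(s)\geq k\}.
\]
Let $V\subset W$ be a closed subvariety, and choose $e$ so that
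$\cI_V\otimes A^e$ is globally generated. Let $P_V(k)$ be the
dimension of the restriction $\Gamma_k|_V$, and put
$\ell_V(k)=\dim\cO_x/(\fa_k+\cI_{V,x})$. We claim that
\begin{equation}\label{eq-count}
\dim\Lambda_{k,e}|_V\ \geq\ P_V(k+e)-\ell_V(k)\ \geq\ P_V(k+e)-P_V(k).
\end{equation}
The second inequality follows from \eqref{eq-jets}. For the first, let
$s\in\Gamma_{k+e}$ have its germ in $\fa_k+\cI_{V,x}$. Write
$s\equiv\sum h_iu_i$ modulo $\fa_k$, with
$u_i\in H^0(\cI_V\otimes A^e)$ and $h_i\in\cO_x$. By \eqref{eq-jets}
we may take $h_i\in\Gamma_k$. Then $s-\sum h_iu_i$ belongs to
$\Lambda_{k,e}$ and agrees with $s$ on $V$. So $\Lambda_{k,e}|_V$
contains the kernel of $\Gamma_{k+e}|_V\to\cO_x/(\fa_k+\cI_{V,x})$,
which proves the claim.

If $V$ is a point of $U$, we may take $e=1$, and $\ell_V(k)=0$. Hence
\begin{equation}\label{eq-free}
\Lambda_{k,1}\text{ has no base point in }U.
\end{equation}
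If $\dim V\geq2$, then $P_V(k)$ is eventually a polynomial of degree
at least two. Hence $\dim\Lambda_{k,e}|_V\to\infty$ as $k\to\infty$.

Now let $V=C$ be a curve. Let $\nu\colon\widetilde C\to C$ be its
normalization, and let $p_1,\dots,p_r$ be the points over $x$, where
$r\geq0$. For $t>0$, put
\[
n_i(t)=\min\{\ord_{p_i}\nu^*h\mid h\in\fa_t\}.
\]
This positive integer is a non-decreasing subadditive function of $t$.
By Fekete's lemma,
\[
\mu_i:=\lim_{t\to\infty}n_i(t)/t=\inf_{t>0}n_i(t)/t.
\]
Put $\mu(C)=\sum\mu_i$. If $x\in C$ and $\mathfrak c$ is the conductor
of $\cO_{C,x}$, then $\fa_k\cO_{C,x}$ contains $\fa_k\mathfrak c$,
which is an ideal of the normalization. It follows that
$\ell_C(k)\leq\sum n_i(k)+O(1)$. By \eqref{eq-count},
\[
\dim\Lambda_{k,e}|_C\geq k\,(A\cdot C-\mu(C))-o(k).
\]
This tends to infinity if $\mu(C)<A\cdot C$.
\end{step}

\begin{step}[Existence of a curve with $\mu(C)\geq A\cdot C$]
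\label{step-exist}
Suppose that $\mu(C)<A\cdot C$ for every curve $C\subset W$. Fix
positive integers $N\geq2/\delta$ and $j>Na_y$. Call a section
\emph{admissible} if, for some $k,e\geq1$, it belongs to
$\Lambda_{k,e}$ and its germ at $y$ lies in $\fm_y^{je}$.

Let $V$ be a positive-dimensional subvariety, and choose $e$ as in
Step \ref{step-count}. Then $\dim\Lambda_{k,e}|_V\to\infty$, whereas
the number of linear conditions imposed at $y$ is bounded
independently of $k$. So some admissible section is nonzero on $V$.
Consequently there are finitely many admissible sections $s_i$ whose
common zero set is finite. Replacing them by powers, we may assume
that they share the same $e$. Thus $s_i\in\Lambda_{k_i,e}$, and the
germ of $s_i$ at $y$ lies in $\fm_y^{je}$.

Choose an integer $k\geq1$ such that $t:=Nek$ exceeds every $k_i$, and
put
\[
\Lambda=\sum_i s_i\cdot\Lambda_{t-k_i,1}\subset\Gamma_{t+e+1}.
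\]
Its base locus is finite by \eqref{eq-free}. Its members satisfy
$v\geq t$, and their germs at $y$ lie in $\fm_y^{je}$. For
$c=1/(Ne)$ we have
\[
c(t+e+1)\leq k+\frac2N\leq k+\delta,\qquad ct=k,\qquad
c\cdot je=\frac jN>a_y.
\]
Lemma \ref{lem-jet} (ii) now gives $s\in\Gamma_k$ with $v(s)>k$ and
$s(y)\neq0$. This contradicts \eqref{eq-y}.
\end{step}

\begin{step}[Riemann--Roch on the curve]\label{step-RR}
By Step \ref{step-exist}, there is a curve $C$ with
$\mu(C)\geq d:=A\cdot C$. In particular $r\geq1$. Let $\gamma$ be the
genus of $\widetilde C$. Take $k$ so large that $H^1(C,A^k)=0$, and
let $0<t<k+\delta$. By \eqref{eq-jets}, the map
$H^0(C,A^k)\to\cO_{C,x}/\fa_t\cO_{C,x}$ is surjective. Therefore
$H^1(C,\fa_t\cO_C\otimes A^k)=0$. The sheaf $\fa_t\cO_C$ has finite
colength in $\nu_*\cO_{\widetilde C}(-\sum n_i(t)p_i)$, so the line
bundle $\nu^*A^k(-\sum n_i(t)p_i)$ also has vanishing $H^1$. Its Euler
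characteristic is thus nonnegative, that is,
\begin{equation}\label{eq-RR}
\sum_{i=1}^r n_i(t)\leq kd+1-\gamma.
\end{equation}
The left side is at least $t\mu(C)\geq td$. Letting $t\to k+\delta$,
we get $0<\delta d\leq1-\gamma$. Hence $\gamma=0$, and \eqref{eq-A}
gives
\[
-\omega\cdot C<\theta\delta d\leq\theta.
\]

It remains to count the branches. Choose $0<\eta<1/r$ such that
$\eta<\delta\mu_i/2$ whenever $\mu_i>0$. By Dirichlet's theorem on
simultaneous approximation, there are arbitrarily large integers $k$
for which one can find integers $m_i$ with $|k\mu_i-m_i|<\eta$ for all
$i$. Then $\sum m_i>kd-1$, and so $\sum m_i\geq kd$. Put
$t=k+\delta/2$. If $\mu_i>0$, then $n_i(t)\geq t\mu_i>m_i$. If
$\mu_i=0$, then $n_i(t)>0=m_i$. Hence
\[
\sum_{i=1}^r n_i(t)\geq\sum_{i=1}^r(m_i+1)\geq kd+r,
\]
and \eqref{eq-RR} forces $r=1$.
\end{step}

For every $\theta>1$ we have found a rational curve with exactly one
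branch at $x$ and $-\omega\cdot C<\theta$. By Lemma \ref{lem-min}, one
of these curves satisfies $-\omega\cdot C\leq1$.
\end{proof}

\section{Proof of Theorems \ref{thm-nef}, \ref{thm-cone}, and
\ref{thm-fiber}}\label{sec6}

We begin with Theorem \ref{thm-fiber}, from which the other two follow
at once.

\begin{proof}[Proof of Theorem \ref{thm-fiber}]
We use induction on $n=\dim W$. If $W\subset F$, take the rational
curve given by Theorem \ref{thm-empty} or Theorem \ref{thm-point}. Its
normalization has at most one point over $\Sigma$, so it is an
$\bA^1$-curve of $U$, and both assertions follow. This covers the case
$n=1$. From now on let $W\not\subset F$.
\setcounter{step}{0}
\begin{step}
We construct a smaller stratum. We may assume that $Z$ is affine. Let
$\psi\colon W\to Z'$ be the Stein factorization of $\varphi|_W$, so
that $Z'$ is an affine variety of positive dimension. Choose a
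positive-dimensional fiber $F'$ of $\psi$ inside $F$. In case (ii), we
choose the one containing the given curve. Let $D_0$ be an effective
Cartier divisor on $W$ containing $\Sigma$. Let $D_1$ be the pull-back
of the divisor of a nonzero function on $Z'$ that vanishes at
$\psi(F')$.

Fix $\theta>1$ and take $(T,\Theta)$ from Lemma \ref{lem-add}. By
Remark \ref{rem-small}, we can choose $\eta>0$ so small that
$(T,\Theta+\eta g^*D_0)$ is sub lc over $U$ and
$-(1-1/\theta)\omega|_W-\eta D_0$ is $\psi$-ample. For $c\geq0$, put
\[
\omega'=\omega|_W+\eta D_0+cD_1.
\]
Then $[W,\omega']$ is a quasi-log scheme whose non-qlc locus
$W_{-\infty}$ contains $\Sigma$. Moreover, $-\omega'$ is $\psi$-ample,
and
\begin{equation}\label{eq-compare}
-\omega\cdot C\leq\theta\,(-\omega'\cdot C)
\quad\text{for every curve }C\subset F'.
\end{equation}

To choose $c$, fix a log resolution of
$(T,\Supp\Theta+g^*D_0+g^*D_1)$. The coefficient of a prime divisor
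$E$ in the crepant pull-back of $\Theta+g^*(\eta D_0+cD_1)$ has the
form $b_E+cm_E$ with $m_E\geq0$. Consider only those $E$ whose image
in $W$ meets $F'$ in a set of positive dimension. Their images do not
lie in $\Sigma$, so $b_E\leq1$. At least one has $m_E>0$, since
$F'\subset\Supp D_1$. Let $c$ be the least value of $(1-b_E)/m_E$
among those with $m_E>0$.

By Lemma \ref{lem-add} (c), the set $W_{-\infty}\cap F'$ is finite,
and the image of a divisor attaining the minimum is a qlc stratum of
$[W,\omega']$. This stratum lies in $\Supp D_1$ and meets $F'$ in
positive dimension. Let $W'$ be a minimal qlc stratum with these two
properties, $U'$ its open qlc stratum, and $\Sigma'=W'\setminus U'$.
Then $\dim W'<n$, the set $\Sigma'\cap F'$ is finite, and
$U'\subset W\setminus W_{-\infty}\subset U$. So the induction
hypothesis applies to $[W,\omega']$, $\psi$, $F'$, and $W'$.
\end{step}
\begin{step}
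We prove (i). By induction and \eqref{eq-compare}, there is an
$\bA^1$-curve $C$ of $U'\cap F'\subset U\cap F$ with
$-\omega\cdot C\leq2\theta(n-1)$. It suffices to take
$\theta=n/(n-1)$.
\end{step}
\begin{step}
We prove (ii). Take $x\in\Sigma\cap F'\subset W_{-\infty}$. By
Corollary \ref{cor-conn}, the sets $(W'\cup W_{-\infty})\cap F'$ and
$(\Sigma'\cup W_{-\infty})\cap F'$ are connected. The first has
positive dimension, so it contains a curve through $x$. This curve
lies in $W'$, because $W_{-\infty}\cap F'$ is finite. In particular
$x\in\Sigma'$. The second set is finite, so $\Sigma'\cap F'=\{x\}$. By
induction and \eqref{eq-compare}, there is an $\bA^1$-curve $C$ of
$U\cap F$ through $x$ with $-\omega\cdot C\leq\theta$. Since
$\theta>1$ was arbitrary, Lemma \ref{lem-min} gives such a curve with
$-\omega\cdot C\leq1$.\qedhere
\end{step}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-cone}]
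By Theorem \ref{thm-contr}, only (iii) remains. Let
$\varphi\colon X\to Z$ be the contraction of $R_j$. All curves
contracted by $\varphi$ are numerically proportional. So, over $Z$,
the class $-\omega$ is numerically a positive multiple of a
$\pi$-ample class, and hence it is $\varphi$-ample. Since $R_j$
contains the class of a curve, $\varphi$ has a positive-dimensional
closed fiber $F$. The set $F\cap X_{-\infty}$ is finite, because $R_j$
is relatively ample at infinity. Therefore some qlc stratum meets $F$
in positive dimension. Let $W$ be a minimal one, and let $U_j$ be its
open qlc stratum. Then $(W\setminus U_j)\cap F$ is finite. Theorem
\ref{thm-fiber} (i) gives an $\bA^1$-curve $C_j$ of $U_j$ in $F$ with
$-\omega\cdot C_j\leq2\dim U_j$. As $C_j$ is contracted by $\varphi$,
it spans $R_j$, and $-\omega\cdot C_j>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-nef}]
Apply Theorem \ref{thm-cone} to $[X,K_X+\Delta]$ over a point. By
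(iii) and Mori hyperbolicity, there is no ray $R_j$. By (i), the cone
$\NE(X)$ is the sum of $\NE(X)_{(K_X+\Delta)\geq0}$ and
$\NE(X)_{-\infty}$, and $K_X+\Delta$ is nonnegative on both.
\end{proof}

\begin{rem}
Jovinelly, Lehmann, and Riedl \cite[Theorem 1.1]{JLR} have replaced
the factor $2\dim V$ in Theorem \ref{thm-MM} by $\dim V+1$. With this
input, and with $\theta=(n+1)/n$ in Step 2 of the proof of Theorem
\ref{thm-fiber}, our argument gives $-\omega\cdot C_j\leq\dim U_j+1$
in Theorem \ref{thm-cone} (iii). This improvement was observed in
\cite[Section 2]{FJLR}.
\end{rem}

\end{document}
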